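\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\CC{\mathbb C}
\def\ZZ{\mathbb Z}
\def\FF{\mathbb F}
\def\DD{\mathscr D}
\def\EE{\mathscr E}
\def\fg{\mathfrak g}
\def\fn{\mathfrak n}
\def\fa{\mathfrak a}
\def\oM{\overline M}
\def\oL{\overline\Lambda}
\DeclareMathOperator{\Char}{Char}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Poly}{Poly}
\def\endrk{\hfill$\diamond$}

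\begin{document}
\title{Holonomicity and regularity of Yangian differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Conformal Feynman integrals of fishnet type satisfy linear differential equations that express their invariance under a Yangian. We prove that these equations form a regular holonomic system for any number of points, in any integer or complex dimension, and for all values of the parameters. In particular, they have finitely many independent solutions. We bound the number of solutions and locate their singularities, uniformly in the parameters. Holonomicity holds more generally on every product of cominuscule flag varieties, where the characteristic variety injects into a space of polygons in the affine Grassmannian.
\end{abstract}
\maketitle

\section{Introduction}

This article concerns the Yangian differential equations. Chicherin, Kazakov, Loebbert, M\"uller, and Zhong~\cite{CKLMZ} found them for fishnet Feynman integrals, and they also hold for the larger class of loom integrals~\cite{KLM}.

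Fix integers $N\geq 3$ and $D\geq 1$, and parameters $\Delta,s\in\CC^N$. Let $x_1,\dots,x_N$ be points of $\CC^D$, which carries the standard dot product. Greek indices run from $1$ to $D$. The conformal algebra acts on the $i$th point by the operators
\begin{equation}\label{eq:conformal}
\begin{aligned}
P_{i\alpha}&:=\partial_{i\alpha}, &\qquad
\Omega_{i\alpha\beta}&:=x_{i\alpha}\partial_{i\beta}-x_{i\beta}\partial_{i\alpha},\\
E_i&:=x_i\cdot\partial_i+\Delta_i, &
K_{i\alpha}&:=2x_{i\alpha}E_i-x_i^2\,\partial_{i\alpha}.
\end{aligned}
\end{equation}
We drop the index $i$ to denote the sum over all points. With $\epsilon_{ij}\in\{-1,0,1\}$ the sign of $j-i$, the \emph{level-one momentum} is
\begin{equation}\label{eq:Phat}
\widehat P_\alpha:=-\frac12\sum_{i,j}\epsilon_{ij}\Big(E_iP_{j\alpha}+\sum_\beta\Omega_{i\beta\alpha}P_{j\beta}\Big)+\sum_i s_iP_{i\alpha}.
\end{equation}
Writing $\DD$ for the Weyl algebra of $\CC^{ND}$, the \emph{conformal Yangian system} is the module
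\[
M_D(\Delta,s):=\DD\big/\DD\cdot\big(P_\alpha,\ \Omega_{\alpha\beta},\ E,\ K_\alpha,\ \widehat P_\alpha\big).
\]
The equations can also be written in terms of the squared distances $(x_i-x_j)^2$, regarded as independent variables~\cite{LMM,LM}. This gives a second module $\oM_D(\Delta,s)$, in which $D$ may be any complex number (Definition~\ref{def:gram}).

A coherent $\DD$-module $M$ on a smooth variety $X$ is \emph{holonomic} if its characteristic variety $\Char(M)\subseteq T^*X$ has dimension at most $\dim X$. The nonzero covectors in $\Char(M)$ project onto the \emph{singular locus} $\Sing(M)$. The \emph{rank} of a holonomic module is the dimension of its space of holomorphic solutions near a general point, and it is finite. We use \emph{regular} in the algebraic sense~\cite[Chapter~6]{HTT}, which includes regularity at infinity.

The Yangian bootstrap of Loebbert, M\"uller, and M\"unkler~\cite{LMM} aims to compute a Feynman integral by solving its Yangian equations in series and then fixing finitely many constants. It thus rests on the question of whether these equations have finite rank and regular singularities. The integrals themselves are holonomic functions, but that does not answer the question, because the Yangian operators need not generate their annihilators.

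Answers are known in special cases. For the four-point box, the equations are those of Appell's $F_4$~\cite{LMM}. One-loop integrals satisfy Gelfand--Kapranov--Zelevinsky systems~\cite{PR}. Levkovich-Maslyuk and Mishnyakov~\cite{LM} wrote the general equations in cross-ratios and found further graphs for which they reduce to such systems. For $D=2$, Duhr, Klemm, Loebbert, Nega, and Porkert~\cite{DKLNP1,DKLNP2} checked for several graphs that the Yangian operators, together with their images under graph automorphisms, generate the Picard--Fuchs ideal. As far as we know, even finiteness of the rank has been open in general. Our first result settles the question with no condition on the parameters.

\begin{theorem}\label{thm:regular}
For all $N\geq3$ and $\Delta,s\in\CC^N$, the modules $M_D(\Delta,s)$ with $D\in\ZZ_{>0}$ and $\oM_D(\Delta,s)$ with $D\in\CC$ are regular holonomic.
\end{theorem}

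The second result makes this effective. Let $m$ be the number of independent cross-ratios. For $M_D(\Delta,s)$ it is the codimension of a general orbit of the conformal group, and for $\oM_D(\Delta,s)$ it is $N(N-3)/2$.

\begin{theorem}\label{thm:rank}
Let $M$ be one of the modules in Theorem~\ref{thm:regular}.
\begin{enumerate}
\item The locus $\Sing(M)$ lies in an explicit proper subvariety that does not depend on $\Delta$ or $s$.
\item The rank of $M$ is at most $\lceil N/2\rceil^{m}$. At a general point, a solution is determined by its Taylor coefficients of order at most $m(\lceil N/2\rceil-1)$.
\end{enumerate}
\end{theorem}

The rank bound is attained by the box, where $N=4$, $m=2$, and the rank is $4$. We do not compute the exact rank for larger $N$. Theorem~\ref{thm:rank} follows from the more detailed Theorems~\ref{thm:bound} and~\ref{thm:gram}.

Holonomicity is not special to the conformal algebra. In Definition~\ref{def:system} we introduce Yangian systems on a product $X$ of cominuscule flag varieties, with moment maps $\mu_1,\dots,\mu_N$. Their lower order terms are arbitrary matrices of operators, so they include the equations for fields with spin.

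\begin{theorem}\label{thm:holonomic}
The variety
\begin{equation}\label{eq:Lambda}
\Lambda:=\big\{\exp(z\mu_1)\exp(z\mu_2)\cdots\exp(z\mu_N)=1\ \text{ for all } z\in\CC\big\}\subseteq T^*X
\end{equation}
has dimension $\dim X$, and it contains the characteristic variety of every Yangian system on an open subset of $X$. In particular, all Yangian systems are holonomic.
\end{theorem}

The number of operators defining a Yangian system does not grow with $N$, so for large $N$ their symbols alone cannot cut out a variety of dimension $\dim X$. In Section~\ref{sec:holonomic} we obtain the missing symbols from commutators and prove Theorem~\ref{thm:holonomic}. Theorem~\ref{thm:regular} is proven in Section~\ref{sec:regular}, by reduction modulo primes and an argument of Katz~\cite{Katz}.

\section{Yangian systems and the affine Grassmannian}\label{sec:systems}

In this section, we define Yangian systems, check that $M_D(\Delta,s)$ is one, and recall a theorem on polygons in the affine Grassmannian.

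\begin{convention}\label{conv}
Let $G$ be a connected complex semisimple group of adjoint type. Fix a nondegenerate invariant symmetric form $(\,,)$ on its Lie algebra $\fg$. Let $X=X_1\times\dots\times X_N$, where each $X_i$ is a \emph{cominuscule} flag variety of $G$. This means that some cocharacter $\omega_i$ has weight decomposition $\fg=\fg_{-1}\oplus\fg_0\oplus\fg_1$, and that $\fg_0\oplus\fg_1$ is the stabilizer of a base point of $X_i$.
\end{convention}

For $x\in X_i$, let $\fn_x$ be the nilradical of the stabilizer of $x$ in $\fg$. It is conjugate to $\fg_1$, so
\begin{equation}\label{eq:cube}
(\ad\mu)^3=0\qquad\text{for all }\mu\in\fn_x.
\end{equation}
A point of $T^*X$ is a tuple $(x_i,\mu_i)_i$ with $x_i\in X_i$ and $\mu_i\in\fn_{x_i}$. For $a\in\fg$, the function $(a,\mu_i)$ is the symbol of the vector field by which $a$ acts on functions on $X_i$. The Poisson bracket induced by the commutator therefore satisfies
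\begin{equation}\label{eq:bracket}
\{(a,\mu_i),(b,\mu_j)\}=\delta_{ij}\,([a,b],\mu_i).
\end{equation}
Define $\fg$-valued functions on $T^*X$ by
\[
Q_0:=\sum_i\mu_i\qquad\text{and}\qquad Q_1:=\frac12\sum_{i<j}[\mu_i,\mu_j].
\]

\begin{definition}\label{def:system}
Let $U\subseteq X$ be open. For each $a$ in a basis of $\fg$, let $J^a$ and $\widehat J^a$ be $r\times r$ matrices of differential operators on $U$, of orders $1$ and $2$, whose principal symbols are the scalar matrices $(a,Q_0)$ and $(a,Q_1)$. The quotient of $\DD_U^{\,r}$ by the left submodule generated by the rows of these matrices is a \emph{Yangian system of size $r$}.
\end{definition}

\begin{example}\label{ex:conformal}
Let $V=\CC e_+\oplus\CC^D\oplus\CC e_-$, where $e_\pm$ are null vectors orthogonal to $\CC^D$ with $e_+\cdot e_-=1$. Take $\fg=\mathfrak{so}(V)$ with $(a,b)=-\frac12\operatorname{tr}(ab)$, and let each $X_i$ be the quadric of null lines. We use coordinates $(\lambda,x)$ on the null cone, given by
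\[
u=\lambda\,\big(e_++x-\tfrac12x^2e_-\big).
\]
Setting $\lambda=1$ embeds $\CC^{ND}$ in $X$ and attaches a null vector $u_i$ to each $x_i$.

For $v,w\in V$, let $J_i(v,w)$ be the vector field $u\mapsto(v\cdot u)w-(w\cdot u)v$ on the $i$th cone. On functions of degree $-\Delta_i$ in $\lambda$, these vector fields act as
\[
J_i(e_-,e_\alpha)=P_{i\alpha},\quad J_i(e_\alpha,e_\beta)=\Omega_{i\alpha\beta},\quad J_i(e_+,e_-)=E_i,\quad J_i(e_+,e_\alpha)=\tfrac12K_{i\alpha}.
\]
With $b$ and $b^\vee$ running over dual bases of $V$, set $J(v,w):=\sum_iJ_i(v,w)$ and
\[
\widehat J(v,w):=\frac12\sum_{i,j}\epsilon_{ij}\sum_bJ_i(v,b)J_j(b^\vee,w)+\sum_is_iJ_i(v,w).
\]
Then $\widehat J(e_-,e_\alpha)=\widehat P_\alpha$. Under commutators with the operators $J$, the operators $\widehat J$ transform in the adjoint representation, which is generated by the translations. Hence the $J(v,w)$ and $\widehat J(v,w)$ generate the left ideal that defines $M_D(\Delta,s)$.

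Write $\xi_i$ for the symbol of $\partial_i$, and $v^*$ for the linear form $w\mapsto v\cdot w$. The symbol of $J_i(v,w)$ is $v\cdot\mu_iw$, where
\begin{equation}\label{eq:mu}
\mu_i=u_i\eta_i^*-\eta_iu_i^*,\qquad \eta_i:=\xi_i-(x_i\cdot\xi_i)e_-,\qquad u_i\cdot u_i=u_i\cdot\eta_i=0.
\end{equation}
The symbols of $J(v,w)$ and $\widehat J(v,w)$ are thus $v\cdot Q_0w$ and $v\cdot Q_1w$, and $M_D(\Delta,s)$ is a Yangian system of size $1$.
\endrk
\end{example}

Let $\Gr:=G(\CC(\!(t)\!))/G(\CC[\![t]\!])$ be the affine Grassmannian, with base point $o$. For a cocharacter $\omega$, a pair $(y,y')$ of points of $\Gr$ has \emph{position} $\omega$ if it is a translate of $(o,t^\omega o)$. In that case $(y',y)$ has position $-\omega$. Let $\Gr^\omega$ be the $G(\CC[\![t]\!])$-orbit of $t^\omega o$. If $\omega$ is \emph{minuscule}, meaning that its weights on $\fg$ lie in $\{-1,0,1\}$, then $\Gr^\omega$ is the flag variety $G\cdot t^\omega o$, of dimension $\dim\fg_1$.

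For minuscule $\gamma_1,\dots,\gamma_k$, let $\Poly(\gamma_1,\dots,\gamma_k)$ be the projective variety of sequences $o=y_0,y_1,\dots,y_k=o$ in which each $(y_{j-1},y_j)$ has position $\gamma_j$. The next statement combines the semismallness of convolution with the geometric Satake correspondence.

\begin{theorem}[{\cite[Lemma~4.4]{MV}, \cite{Haines}; see also~\cite{FKK}}]\label{thm:polygons}
The variety $\Poly(\gamma_1,\dots,\gamma_k)$ has dimension at most $\frac12\sum_j\dim\Gr^{\gamma_j}$. The number of its components of that dimension is $\dim(V_{\gamma_1}\otimes\dots\otimes V_{\gamma_k})^{G^\vee}$, where $V_\gamma$ is the irreducible representation of the dual group $G^\vee$ with extremal weight $\gamma$.
\end{theorem}

\section{Commutators, polygons, and holonomicity}\label{sec:holonomic}

This section contains the proof of Theorem~\ref{thm:holonomic}. Fix a faithful finite dimensional representation of $\fg$, and regard elements of $\fg$ as matrices. Each $\mu_i$ is nilpotent, so
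\[
L_i:=\exp(z\mu_i)\qquad\text{and}\qquad T:=L_1\cdots L_N=1+\sum_{k\geq1}t_kz^k
\]
are polynomial in $z$. The entries of $t_k$ are homogeneous of degree $k$ on the fibers of $T^*X$. The equations $t_k=0$ define $\Lambda$ for any choice of representation, because a connected curve through $1$ in a finite central subgroup is constant.

The matrix $T$ is the monodromy matrix of a classical spin chain. Identity~\eqref{eq:flow} below is a classical form of the commutation relation between a quantum monodromy matrix and a level-one generator.

\begin{proposition}\label{prop:closure}
Let $U\subseteq X$ be open and affine, and let $\fa\subseteq\CC[T^*U]$ be an ideal. Suppose that for all $a\in\fg$, the ideal $\fa$ contains $(a,Q_0)$ and is stable under $\{(a,Q_1),-\}$. Then $\fa$ contains the entries of all the $t_k$.
\end{proposition}

\begin{proof}
Fix $a\in\fg$ and let $\delta:=\{(a,Q_1),-\}$ act entrywise on matrices. Set
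\[
b_i:=\big[\tfrac12Q_0-\mu_1-\dots-\mu_i,\ a\big]\quad(0\leq i\leq N),\qquad c_i:=[\mu_i,a].
\]
The gradient of $(a,Q_1)$ with respect to $\mu_i$ is
\[
h_i=\tfrac12\sum_j\epsilon_{ij}[\mu_j,a]=b_i+\tfrac12c_i=b_{i-1}-\tfrac12c_i.
\]
By~\eqref{eq:bracket} we have $\delta\mu_i=[\mu_i,h_i]$. Since $\delta$ is a derivation,
\[
\delta L_i=[L_i,h_i]=L_ib_i-b_{i-1}L_i+\tfrac12(L_ic_i+c_iL_i).
\]
The operator $A=z\ad\mu_i$ has $A^3=0$ by~\eqref{eq:cube}, so $e^A-1=\frac12(e^A+1)A$. Apply both sides to $a$ and multiply on the right by $L_i$. The result is $L_ia-aL_i=\frac z2(L_ic_i+c_iL_i)$, and therefore
\[
z\,\delta L_i=L_i(a+zb_i)-(a+zb_{i-1})L_i.
\]
The sum given by the Leibniz rule for $\delta T$ now telescopes:
\begin{equation}\label{eq:flow}
z\,\delta T=[T,a]-\frac z2\big(T\,[Q_0,a]+[Q_0,a]\,T\big).
\end{equation}
In particular, $\delta t_k\equiv[t_{k+1},a]$ modulo $\fa$.

We have $t_1=Q_0\equiv0$. Suppose that $t_1,\dots,t_k\equiv0$. Then $t_{k+1}$ is congruent to the coefficient of $z^{k+1}$ in $\log T$, which is $\fg$-valued by the Baker--Campbell--Hausdorff formula. Moreover, $[t_{k+1},a]\equiv\delta t_k\equiv0$ for all $a$. As $\fg$ has trivial center, $t_{k+1}\equiv0$.
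\end{proof}

We next bound the dimension of $\Lambda$. The link between Yangians and the affine Grassmannian is known from the quantization of transverse slices~\cite{KWWY}. Here a direct construction is enough.

\begin{proposition}\label{prop:polygon}
There is an injective morphism $\Lambda\to\Poly(-\omega_1,\omega_1,\dots,-\omega_N,\omega_N)$. Consequently, $\dim\Lambda=\dim X$.
\end{proposition}

\begin{proof}
Put $z=t^{-1}$. The stabilizer of $t^{-\omega_i}o$ is $t^{-\omega_i}G(\CC[\![t]\!])t^{\omega_i}$. It meets $G$ in the parabolic subgroup with Lie algebra $\fg_0\oplus\fg_1$, and it contains $\exp(z\fg_1)$. We obtain a $G$-equivariant isomorphism $\ell_i\colon X_i\to\Gr^{-\omega_i}$ such that $\exp(z\mu)$ fixes $\ell_i(x)$ whenever $\mu\in\fn_x$.

Given a point of $\Lambda$, let $T_i:=L_1\cdots L_i\in G(\CC[z])$, with $T_0=1$, and define
\[
y_{2i}:=T_i\,o,\qquad y_{2i-1}:=T_{i-1}\,\ell_i(x_i)=T_i\,\ell_i(x_i).
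\]
The pairs $(y_{2i-2},y_{2i-1})$ and $(y_{2i},y_{2i-1})$ are both translates of $(o,\ell_i(x_i))$, so both have position $-\omega_i$. Also $y_0=y_{2N}=o$, since $T_N=1$. This defines the morphism.

An element of $G(\CC[z])$ that fixes $o$ is constant. Since $T_i=1$ at $z=0$, the point $y_{2i}$ determines $T_i$. The polygon therefore determines $L_i=T_{i-1}^{-1}T_i$, and with it $\mu_i$. It also determines $\ell_i(x_i)=T_i^{-1}y_{2i-1}$, so the morphism is injective.

Both $\Gr^{\omega_i}$ and $\Gr^{-\omega_i}$ have dimension $\dim X_i$, so Theorem~\ref{thm:polygons} gives $\dim\Lambda\leq\dim X$. Equality holds because $\Lambda$ contains the zero section.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:holonomic}]
Let $M$ be a Yangian system of size $r$ on $U$, which we may take to be affine. Let $I$ be the left ideal generated by the $J^a$ and $\widehat J^a$ in the ring of $r\times r$ matrices of differential operators. Let $\fa\subseteq\CC[T^*U]$ be generated by the homogeneous $f$ for which the scalar matrix $f$ is the principal symbol of an element of $I$. Then $\fa$ annihilates $\gr M$, taken with respect to the order filtration, and it contains each $(a,Q_0)$.

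Suppose that $F\in I$ has order $k$ and scalar symbol $f$. Write $\widehat J^a$ and $F$ as scalar operators plus matrices of orders at most $1$ and $k-1$. Any commutator involving one of these two matrices has order at most $k$. Thus $[\widehat J^a,F]\in I$ has order at most $k+1$, with symbol $\{(a,Q_1),f\}$ in that order. Proposition~\ref{prop:closure} now applies to $\fa$ and shows that
\begin{equation}\label{eq:ann}
\text{the entries of all the $t_k$ annihilate $\gr M$.}
\end{equation}
Hence $\Char(M)\subseteq\Lambda$, and Proposition~\ref{prop:polygon} completes the proof.
\end{proof}

\section{The singular locus and rank of a Yangian system}\label{sec:rank}

We now draw quantitative conclusions from~\eqref{eq:ann}. Let $\Sigma\subseteq X$ be the image of the nonzero covectors in $\Lambda$. Since $\Lambda$ is closed and conic of dimension $\dim X$, the set $\Sigma$ is a proper closed subvariety.

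\begin{theorem}\label{thm:bound}
Let $M$ be a Yangian system of size $r$ on $U\subseteq X$.
\begin{enumerate}
\item The locus $\Sing(M)$ lies in $\Sigma$, and it has fewer than $\dim\big(\bigotimes_iV_{\omega_i}^*\otimes V_{\omega_i}\big)^{G^\vee}$ irreducible components.
\item Suppose that $\mu_i^{e+1}=0$ for all $i$ in some faithful representation of $\fg$, and set $\kappa:=e\lceil N/2\rceil$. Let $x\in U\smallsetminus\Sigma$, and let $m$ be the codimension of $G\cdot x$. Then $\rank(M)\leq r\kappa^m$, and a solution near $x$ is determined by its Taylor coefficients of order at most $m(\kappa-1)$.
\end{enumerate}
One may always take $e=2$, and for products of quadrics one may take $e=1$.
\end{theorem}

\begin{proof}
Every component of $\Char(M)$ has dimension at least $\dim X$, so its closure is a top-dimensional component of $\Lambda$. The zero section is one such component. Now (1) follows from Proposition~\ref{prop:polygon} and Theorem~\ref{thm:polygons}.

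For (2), let $S$ be the quotient of $\CC[T^*_xX]$ by the entries of the $t_k$. It is a graded ring, of finite dimension because $x\notin\Sigma$. The linear equations $t_1=Q_0=0$ cut out the conormal space of $G\cdot x$, so $S$ is a quotient of a polynomial ring in $m$ variables. Let $n=\lceil N/2\rceil$. Each $L_i^{-1}=\exp(-z\mu_i)$ is polynomial in $z$, so the coefficients of $T-1$ generate the same ideal as those of
\[
L_1\cdots L_n-L_N^{-1}\cdots L_{n+1}^{-1}.
\]
The latter have degree at most $\kappa$. The ideal of $S$ therefore contains a regular sequence of $m$ forms of degree $\kappa$. It follows that $\dim S\leq\kappa^m$ and that $S$ vanishes in degrees above $m(\kappa-1)$.

Near $x$, the module $M$ is a vector bundle with a flat connection, and its solution space is dual to its fiber at $x$. By~\eqref{eq:ann}, the associated graded space of this fiber is a quotient of $S^r$. Both claims in (2) follow.

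The adjoint representation allows $e=2$ by~\eqref{eq:cube}. For quadrics, use a Clifford module of $V$. By~\eqref{eq:mu}, the element $\mu_i$ acts as a multiple of the Clifford product $u_i\eta_i$, whose square is $-u_i^2\eta_i^2=0$.
\end{proof}

\begin{example}
For $D=1$ we have $\fg=\mathfrak{sl}_2$ and $X_i=\mathbb P^1$. A nonzero $\mu_i$ is a $2\times2$ matrix whose kernel and image are the line $x_i$. Suppose that the points $x_i$ are distinct and that $\mu_{i_1},\dots,\mu_{i_k}$ are the nonzero $\mu_i$, listed in order. Then $t_k=\mu_{i_1}\cdots\mu_{i_k}\neq0$. On the other hand, if $x_i=x_j$, then $\mu_i=-\mu_j\neq0$, with all other covectors zero, gives a point of $\Lambda$. Thus $\Sigma$ is the union of the diagonals.

For $D=2$, the quadric is $\mathbb P^1\times\mathbb P^1$ and the same argument applies to each factor. In both dimensions, singularities of $M_D(\Delta,s)$ can occur only where some $(x_i-x_j)^2$ vanishes.
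\endrk
\end{example}

\section{The Yangian equations in complex dimension}\label{sec:gram}

In this section, we treat the equations in the variables $g_{ij}=u_i\cdot u_j=-\frac12(x_i-x_j)^2$ and finish the proof of Theorem~\ref{thm:rank}. Let $B$ be the affine space of symmetric $N\times N$ matrices $g$ with zero diagonal. Set $\partial_{ij}=\partial_{ji}:=\partial/\partial g_{ij}$ for $i\neq j$, and $\partial_{ii}:=0$. The symbols of these operators form a symmetric matrix $\zeta$.

\begin{definition}\label{def:gram}
For $D\in\CC$, the module $\oM_D(\Delta,s)$ is the quotient of the Weyl algebra of $B$ by the left ideal generated by the \emph{Euler operators} $\sum_jg_{ij}\partial_{ij}+\Delta_i$ and the operators
\[
Y^D_{ij}:=\frac12\sum_{k,l}(\epsilon_{il}+\epsilon_{kj}-\epsilon_{ij}-\epsilon_{kl})\,g_{kl}\,\partial_{ik}\partial_{jl}
+\Big(s_i-s_j-\frac D2\epsilon_{ij}\Big)\partial_{ij}.
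\]
\end{definition}

Modulo the Euler operators, the $2g_{ij}Y^D_{ij}$ with $i<j$ are the operators $\mathrm{PDE}_{ij}$ of~\cite{LM}. We rederive them in the form that we need.

\begin{notation}\label{not:pi}
For an integer $D'\geq2N$, let $U$ be the set of affinely independent $N$-tuples in $D'$-space, and let $\pi\colon U\to B$ send $x$ to $(u_i\cdot u_j)$. On $U$, the matrix $u$ with columns $u_1,\dots,u_N$ is injective.
\end{notation}

The map $\pi$ is smooth and surjective over $\ZZ[\frac12]$. Indeed, after a linear change of coordinates on $B$, it sends $x$ to the Gram matrix of the independent vectors $x_i-x_N$ with $i<N$, so its differential is onto. Over an algebraically closed field, any symmetric matrix $C$ is the Gram matrix of the independent vectors $f_i+\frac12\sum_jC_{ij}f_j'$, where the $(f_i,f_i')$ are orthogonal hyperbolic pairs.

\begin{proposition}\label{prop:lift}
Over any $\ZZ[\frac12]$-algebra, let $\phi$ be an element of a $\DD_B$-module that is killed by the Euler operators. Then the operators of Example~\ref{ex:conformal}, in dimension $D'$, satisfy
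\[
J(v,w)\,\pi^*\phi=0\qquad\text{and}\qquad
\widehat J(v,w)\,\pi^*\phi=\sum_{i,j}(v\cdot u_i)(w\cdot u_j)\,\pi^*\big(Y^{D'}_{ij}\phi\big).
\]
\end{proposition}

\begin{proof}
The Euler equations say that the pullback of $\phi$ to the product of the null cones has degree $-\Delta_i$ in $u_i$. We may therefore compute there, with vector fields. Omit $\pi^*$, and write $v_i=v\cdot u_i$ and $w_i=w\cdot u_i$. The chain rule gives
\[
J_i(v,w)\phi=\sum_k(v_iw_k-w_iv_k)\,\partial_{ik}\phi,
\]
and the sum over $i$ vanishes by antisymmetry. For $i\neq j$, a second application gives
\begin{align*}
\sum_bJ_i(v,b)J_j(b^\vee,w)\phi
={}&\sum_{k,l}\big(v_ig_{kj}w_l-v_ig_{kl}w_j-v_kg_{ij}w_l+v_kg_{il}w_j\big)\partial_{ik}\partial_{jl}\phi\\
&-\big(D'v_iw_j+(v\cdot w)g_{ij}\big)\partial_{ij}\phi.
\end{align*}
Here the last line comes from differentiating the coefficient of $\partial_{ji}\phi$ and using $\dim V=D'+2$. Multiply by $\frac12\epsilon_{ij}$ and sum over $i,j$. The terms containing $v\cdot w$ cancel. After adding $\sum_is_iJ_i(v,w)\phi$ and renaming indices, the coefficient of $v_iw_j$ is $Y^{D'}_{ij}\phi$.
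\end{proof}

Consider a covector $(g,\zeta)\in T^*B$ on which the Euler symbols $\sum_jg_{ij}\zeta_{ij}$ vanish. By the first formula in the proof above, its pullback to a point of $\pi^{-1}(g)$ has
\[
\mu_i=\sum_k\zeta_{ik}(u_iu_k^*-u_ku_i^*).
\]
On $V$ we have $L_i=1+z\mu_i+\frac12z^2\mu_i^2$. Since $u^*u=g$, expanding the product gives
\[
T=1+u\,\tau(g,\zeta,z)\,u^*,
\]
where $\tau$ is an $N\times N$ matrix of polynomials over $\ZZ[\frac12]$ that does not depend on $D'$. Let $\oL\subseteq T^*B$ be the conic subscheme defined by the Euler symbols and the coefficients of $\tau$. As $u$ is injective, in any characteristic other than $2$ such a covector satisfies
\begin{equation}\label{eq:descent}
(g,\zeta)\in\oL\quad\Longleftrightarrow\quad T=1\text{ at the pullback of }(g,\zeta).
\end{equation}

\begin{theorem}\label{thm:gram}
The complex variety $\oL$ has dimension $\dim B$, and it contains $\Char(\oM_D(\Delta,s))$ for all $D$, $\Delta$, and $s$. In particular, $\oM_D(\Delta,s)$ is holonomic. Its pullback under $\pi$ is locally a quotient of a Yangian system of size $1$.
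\end{theorem}

\begin{proof}
By~\eqref{eq:descent}, pullback of covectors injects $U\times_B\oL$ into $\Lambda$. Since $\pi$ is smooth and surjective, Proposition~\ref{prop:polygon} gives $\dim\oL\leq\dim B$. The zero section gives equality.

Let $\phi$ be the class of $1$ in $\oM:=\oM_D(\Delta,s)$. Locally on $U$, each $\partial_{ij}$ lifts to a vector field $\widetilde\partial_{ij}$, so $\pi^*\phi$ generates $\pi^*\oM$. By Proposition~\ref{prop:lift}, this generator is killed by $J(v,w)$ and by
\[
\widehat J(v,w)+\frac{D'-D}2\sum_{i,j}\epsilon_{ij}(v\cdot u_i)(w\cdot u_j)\,\widetilde\partial_{ij}.
\]
The correction has order one, so these operators define a Yangian system. Hence $\Char(\pi^*\oM)\subseteq\Lambda$. As $\pi$ is smooth, $\Char(\pi^*\oM)$ is the pullback of $\Char(\oM)$, on which the Euler symbols vanish. Now~\eqref{eq:descent} gives $\Char(\oM)\subseteq\oL$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rank}]
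For $M_D(\Delta,s)$, apply Theorem~\ref{thm:bound} with $r=e=1$.

For $\oM_D(\Delta,s)$, the subvariety in (1) is the image of the nonzero covectors in $\oL$. Solutions pull back injectively to solutions of a Yangian system on an open subset of $U$, to which Theorem~\ref{thm:bound} applies. By Witt's theorem, independent null vectors $u_1,\dots,u_N$ are determined by $g$ up to an orthogonal transformation. Rescaling them gives an action of $(\CC^*)^N$ on $B$, whose general stabilizer is finite because $N\geq3$. A general orbit of the conformal group thus has codimension $\binom N2-N=N(N-3)/2$, which gives (2).
\end{proof}

\section{Regularity via reduction modulo primes}\label{sec:regular}

It remains to prove the regularity asserted in Theorem~\ref{thm:regular}. We use the supports in positive characteristic studied in~\cite{Kontsevich,Bitoun}.

\begin{notation}
Let $\DD_R$ be the Weyl algebra over a ring $R$, or the corresponding sheaf on an open subscheme of affine space. Write $\sigma$ for the principal symbol. The center of $\DD_{\FF_p}$ consists of the elements $f^\flat:=f(x^p,\partial^p)$ with $f\in\FF_p[x,\xi]$. The \emph{$p$-support} of a coherent $\DD_{\FF_p}$-module is its support over the center. Through $f\mapsto f^\flat$, we view it as a subset of the cotangent bundle over $\overline\FF_p$.
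\end{notation}

For a vector field $\theta$, let $\theta^{[p]}$ be the vector field that acts on functions as the $p$th iterate of $\theta$. Then
\begin{equation}\label{eq:ppower}
\theta^p=\theta^{[p]}+\sigma(\theta)^\flat,
\end{equation}
and $p$-supports may be computed in any \'etale coordinates~\cite[\S1.3]{BMR}. In adapted coordinates one sees the following standard facts. The $p$-support of a vector bundle with flat connection $\EE$ consists of the joint eigenvalues of its $p$-curvature operators $\partial^p$. The formation of $p$-supports commutes with smooth pullback. If $\EE$ lives on a smooth closed subvariety $\iota\colon Z\to W$, then the $p$-support of $\iota_+\EE$ is the preimage of that of $\EE$ under $T^*W|_Z\to T^*Z$.

The next criterion is a variant of Katz's theorem~\cite[Theorem~13.0]{Katz}, and the last part of its proof is his argument.

\begin{proposition}\label{prop:katz}
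Let $R\subseteq\CC$ be a finitely generated ring. Let $M_R$ be a finitely generated $\DD_R$-module in $d$ variables, flat over $R$, such that $M:=M_R\otimes_R\CC$ is holonomic. Let $\Gamma$ be a closed conic subscheme of the cotangent bundle over $R$ with $\dim\Gamma_\CC\leq d$. Suppose that for every homomorphism from $R$ to a ring of $p$-adic integers $\ZZ_p$, the $p$-support of $M_R\otimes_R\FF_p$ lies in $\Gamma$. Then $M$ is regular.
\end{proposition}

\begin{proof}
The hypotheses persist when $R$ is enlarged. Let $M'/M''$ be a composition factor of $M$. It is the minimal extension of a flat connection $\EE$ on a smooth irreducible variety $Z$, and it equals $\iota_+\EE$ on an open set in which $Z$ is closed. We must show that $\EE$ is regular.

Enlarge $R$ so that these data are defined over it, with $Z$ smooth over $R$. By generic flatness, we may also assume that $M_R/M_R'$ is flat over $R$ and that all fibers of $\Gamma$ over $R$ have dimension at most $d$. For any $R\to\ZZ_p$, the reduction of $M'/M''$ is then a subquotient of the reduction of $M$, so its $p$-support lies in $\Gamma$.

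Suppose that the $p$-curvature of the reduction of $\EE$ is not nilpotent. Then it has a nonzero joint eigenvalue at each point of a nonempty open subset of $Z$. Over each such point, $\Gamma$ contains a translate of the conormal space of $Z$ that misses the origin. Since $\Gamma$ is conic, its fiber there has dimension greater than $d-\dim Z$. This contradicts the bound on $\dim\Gamma$. The $p$-curvature is therefore nilpotent for every $R\to\ZZ_p$.

Now suppose that $\EE$ is irregular. Then so is its pullback to some smooth curve. Apply Turrittin's theorem~\cite[\S11]{Katz}. On a ramified cover of the curve, with local parameter $t$, there is a basis over the function field in which $t\partial_t$ has matrix $t^{-\nu}C$, where $\nu\geq1$, the matrix $C$ is regular at $t=0$, and $C(0)$ is not nilpotent. Enlarge $R$ so that these data are defined over it and some nonleading coefficient of the characteristic polynomial of $C(0)$ is a unit. In every reduction, the $p$-curvature $(t\partial_t)^p-t\partial_t$ has matrix $t^{-p\nu}(C(0)^p+O(t))$, which is not nilpotent. However, nilpotence of the $p$-curvature is preserved by pullback, and every finitely generated subring of $\CC$ embeds in $\ZZ_p$ for infinitely many $p$~\cite{Cassels}. This is a contradiction.
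\end{proof}

To apply the criterion, we need the $p$th power of the level-one momentum. It is well known that, modulo the conformal generators, $\widehat P$ is a special conformal generator in dual variables~\cite{DHP,CKLMZ,LMMM}. We record the exact identity. Set
\[
q_i:=\partial_1+\dots+\partial_i,\qquad y_i:=x_i-x_{i+1},\qquad
\Delta_i':=\tfrac12(\Delta_i+\Delta_{i+1})+s_i-s_{i+1},
\]
where $q_0$, $x_{N+1}$, $\Delta_{N+1}$, and $s_{N+1}$ are zero. Then $[q_{i\alpha},y_{j\beta}]=\delta_{ij}\delta_{\alpha\beta}$, and
\begin{equation}\label{eq:dual}
K'_\alpha:=2\widehat P_\alpha+EP_\alpha+\sum_\beta\Omega_{\beta\alpha}P_\beta
=\sum_i\Big(2(y_i\cdot q_i+\Delta_i')\,q_{i\alpha}-y_{i\alpha}\,q_i^2\Big).
\end{equation}
To check this, substitute $\sum_j\epsilon_{ij}P_j=P-q_i-q_{i-1}$ and $\partial_i=q_i-q_{i-1}$ in~\eqref{eq:Phat}. The terms ending in $P$ cancel. With $F(x,q):=2(x\cdot q)q-x\,q^2$, the $i$th point contributes
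\[
F(x_i,q_i)-F(x_i,q_{i-1})+\Delta_i(q_i+q_{i-1})+2s_i(q_i-q_{i-1}),
\]
and summation over $i$ gives~\eqref{eq:dual}.

\begin{proposition}\label{prop:psupport}
Let $p$ be odd, and let $\widetilde M$ be a coherent $\DD_{\ZZ/p^2}$-module on an open subscheme of affine $ND$-space, flat over $\ZZ/p^2$. Suppose that $\widetilde M/p\widetilde M$ is generated by a section killed by all $P_\alpha$, $K_\alpha$, and $\widehat P_\alpha$, for some $\Delta,s\in\FF_p^N$. Then on the $p$-support of $\widetilde M/p\widetilde M$, the endomorphism $T=\prod_i(1+z\mu_i+\frac12z^2\mu_i^2)$ of $V$ equals $1$.
\end{proposition}

\begin{proof}
Let $\fa$ be the ideal of all $f\in\FF_p[x,\xi]$ such that $f^\flat$ kills $\widetilde M/p\widetilde M$. As $f^\flat$ is central, it is enough for it to kill the generator.

We first show that $\fa$ contains $\sigma(P_\alpha)$, $\sigma(K_\alpha)$, and $\sigma(K_\alpha')$. Clearly $P_\alpha^p=\sigma(P_\alpha)^\flat$. The vector field $\theta=2x_\alpha(x\cdot\partial)-x^2\partial_\alpha$ on $D$-space sends $x_\beta/x^2$ to $-\delta_{\alpha\beta}$. The $x_\beta/x^2$ generate the function field, so $\theta^{[p]}=0$, and $\theta^p=\sigma(\theta)^\flat$ by~\eqref{eq:ppower}. For an integer $c$ we have
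\[
(x^2)^{-c}\,\theta\,(x^2)^c=\theta+2cx_\alpha,
\]
and conjugation fixes the central element $\theta^p$. Since $\Delta_i\in\FF_p$, it follows that $K_{i\alpha}^p=\sigma(K_{i\alpha})^\flat$. Operators at different points commute, so $K_\alpha^p=\sigma(K_\alpha)^\flat$. By~\eqref{eq:dual}, the anti-automorphism $x_i\mapsto q_i$, $\partial_i\mapsto y_i$ carries $K_\alpha$, formed with the parameters $\Delta'$, to $K'_\alpha$. Hence also $(K'_\alpha)^p=\sigma(K'_\alpha)^\flat$. All three operators kill the generator, which proves the claim.

Next, $\fa$ is closed under the Poisson bracket. This is the lifting argument of~\cite{BK,Kontsevich}. For $f_1,f_2\in\fa$, lift $f_1^\flat,f_2^\flat$ to $F_1,F_2\in\DD_{\ZZ/p^2}$. Each $F_j$ maps $\widetilde M$ into $p\widetilde M$, so $[F_1,F_2]$ kills $\widetilde M$. In one variable, $[\partial^p,x^p]\equiv p!\equiv-p$ modulo $p^2$. The Leibniz rule then gives $[F_1,F_2]=-p\,\{f_1,f_2\}^\flat$. By flatness, multiplication by $p$ identifies $\widetilde M/p\widetilde M$ with $p\widetilde M$, so $\{f_1,f_2\}\in\fa$.

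The relations
\[
[P_\alpha,K_\beta]=2(\delta_{\alpha\beta}E+\Omega_{\beta\alpha})\qquad\text{and}\qquad[E,K_\alpha]=K_\alpha
\]
show that the translations generate $\mathfrak{so}(V)$ under brackets with the $K_\beta$, over $\ZZ[\frac12]$. Thus $\fa$ contains the entries of $Q_0$. By~\eqref{eq:dual} it contains $\sigma(\widehat P_\alpha)$. Since $\{(a,Q_1),(b,Q_0)\}=([a,b],Q_1)$, it contains the entries of $Q_1$.

Finally, we repeat the induction in Proposition~\ref{prop:closure}. In the representation $V$, formula~\eqref{eq:flow} is an identity of polynomials over $\ZZ[\frac12]$, so it holds modulo $p$. If $t_1,\dots,t_k\equiv0$ modulo $\fa$, then $t_{k+1}$ commutes with $\mathfrak{so}(V)$ modulo $\fa$. It is also skew modulo $\fa$, because $T^*T=1$. Over a $\ZZ[\frac12]$-algebra, a skew matrix of size at least $3$ that commutes with all skew matrices is zero. Hence $t_{k+1}\equiv0$.
\end{proof}

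Proposition~\ref{prop:psupport} places no restriction on $D$ in terms of $p$. This is what allows us to treat complex dimensions.

\begin{proof}[Proof of Theorem~\ref{thm:regular}]
Let $M$ be either of the two modules. It is holonomic by Theorem~\ref{thm:holonomic} or Theorem~\ref{thm:gram}. Choose a finitely generated ring $R\subseteq\CC$ containing $\frac12$, $D$, and the coordinates of $\Delta$ and $s$. Let $M_R$ be defined by the same operators as $M$. By generic flatness applied to $\gr M_R$, we may assume that $M_R$ is flat over $R$. Fix a homomorphism $R\to\ZZ_p$. Then $p$ is odd, and all parameters reduce to elements of $\FF_p$.

If $M=M_D(\Delta,s)$, then Proposition~\ref{prop:psupport} applies to $M_R\otimes_R\ZZ/p^2$. The $p$-support thus lies in the conic scheme $\Gamma$ defined by $T=1$, and $\dim\Gamma_\CC=ND$ by Proposition~\ref{prop:polygon}. Proposition~\ref{prop:katz} shows that $M$ is regular.

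If $M=\oM_D(\Delta,s)$, choose an integer $D'\geq2N$ whose class in $\FF_p$ is the image of $D$, and let $\pi$ be as in Notation~\ref{not:pi}. Since $\pi$ is smooth, $\widetilde M:=\pi^*(M_R\otimes_R\ZZ/p^2)$ is flat over $\ZZ/p^2$ and is generated by the pullback of the class of $1$. Modulo $p$ we have $Y^{D'}_{ij}=Y^D_{ij}$. By Proposition~\ref{prop:lift}, the module $\widetilde M$ therefore satisfies the hypotheses of Proposition~\ref{prop:psupport} in dimension $D'$. Hence $T=1$ on the pullback of the $p$-support of $M_R\otimes_R\FF_p$.

Each Euler operator $\Theta$ satisfies $\Theta^p-\Theta=\sigma(\Theta)^\flat$, by~\eqref{eq:ppower} and $\Delta_i^p=\Delta_i$. The Euler symbols thus vanish on this $p$-support. As $\pi$ is surjective, \eqref{eq:descent} shows that the $p$-support lies in $\oL$. The scheme $\oL$ does not depend on $D'$ or $p$, and over $\CC$ it has dimension $\dim B$ by Theorem~\ref{thm:gram}. Proposition~\ref{prop:katz} with $\Gamma=\oL$ shows that $M$ is regular.
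\end{proof}

\end{document}
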